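\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\heat}{\Big(\frac{\partial}{\partial t}-L\Big)}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Rea}{\mathrm{Re}}
\newcommand{\ot}{\tilde{\omega}}
\newcommand{\oh}{\hat{\omega}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\gh}{\hat{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The $(n-1)$-plurisubharmonic flow]{A short proof of long time existence for the $(n-1)$-plurisubharmonic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gill's formula for the maximal existence time of the $(n-1)$-plurisubharmonic flow on a compact Hermitian manifold. The main point is an inequality of Aubin-Yau type, which lets us estimate the Laplacian of the potential directly. Neither derivatives of eigenvalues nor a Liouville theorem are needed.
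\end{abstract}

\maketitle

\section{Introduction}

Fix two Hermitian metrics $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\omega_0$ on a compact complex manifold $M$ of dimension $n\geq 3$. A smooth family of Hermitian metrics $\omega_t$ solves the \emph{$(n-1)$-plurisubharmonic flow} of Tosatti-Weinkove \cite{TW2,TW3} if
\begin{equation}\label{flow}
\ddt\omega_t^{n-1}=-(n-1)\Ric^C(\omega_t)\wedge\omega^{n-2},\qquad \omega_t|_{t=0}=\omega_0,
\end{equation}
with $\Ric^C(\omega_t)=-\ddbar\log\omega_t^n$. Modulo forms of the type $\ddbar\psi\wedge\omega^{n-2}$, the form $\omega_t^{n-1}$ then moves along the line
\[
\Phi_t=\omega_0^{n-1}-t(n-1)\Ric^C(\omega)\wedge\omega^{n-2}.
\]
Gill \cite{G} showed that the flow continues for as long as $\Phi_t$ has a positive representative, as happens for the K\"ahler-Ricci flow \cite{TZ} and the Chern-Ricci flow \cite{TW1}. We give a simpler proof of this result.

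\begin{theorem}[Gill]\label{main}
For any Hermitian metrics $\omega_0$ and $\omega$ on $M$, the flow \eqref{flow} has a unique maximal solution. Its interval of existence is $[0,T)$, where
\[
T=\sup\left\{t>0 \ \big|\ \Phi_t+\ddbar\psi\wedge\omega^{n-2}>0\text{ for some }\psi\in C^\infty(M)\right\}.
\]
\end{theorem}

The flow reduces to a scalar equation for a potential $u$, and the proof in \cite{G} has two difficult steps. The first is the estimate
\begin{equation}\label{hmw}
|\ddbar u|\leq C\big(1+\sup|\nabla u|^2\big),
\end{equation}
of the type found by Hou-Ma-Wu \cite{HMW}. It is obtained from the maximum principle for the largest eigenvalue of a modified Hessian, and it is completed by quoting the case analysis of \cite{TW3}. The second is the gradient bound, obtained by blowing up and quoting the Liouville theorem of \cite{TW2}, which builds on Dinew-Ko\l odziej \cite{DK}. The same two steps appear in the later work of Sz\'ekelyhidi \cite{Sz}, Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}, Zheng \cite{Z} and Phong-T\^o \cite{PT}.

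For related equations the Liouville theorem has recently been bypassed. Chu-Liu \cite{CL} combine \eqref{hmw} with a modulus of continuity and $W^{2,p}$ estimates, and Guo-Song \cite{GS} bound the gradient by comparison with a nearby admissible function; see also \cite{ZZ,HZZ}. Closest to our setting, Jin-Liu-Zhang \cite[Proposition 4.1]{JLZ} control the gradient along an auxiliary $k$-Hessian flow for a short time, by applying an interpolation inequality to the difference between the solution and its initial value. Our gradient estimate is this device, repeated on time intervals of a fixed length. As far as we know, however, the second order estimates in all of these papers, whether proved or quoted, go through the largest eigenvalue.

Our main contribution is a proof of \eqref{hmw} that uses the trace $\sigma=\Delta u+O(1)$ instead, as Aubin \cite{A} and Yau \cite{Y} did for the complex Monge-Amp\`ere equation. It rests on two observations, which together give Lemma \ref{key}. First, the commutators of fourth derivatives of $u$ cancel in pairs in the trace, except for those which concavity can control. Second, the Cauchy-Schwarz argument of Aubin and Yau works up to a defect, and the defect is controlled by the good term in the evolution of $|\nabla u|^2$. This one inequality replaces the division into cases in \cite{HMW,TW3}; the eigenvalues are never differentiated, perturbed or even ordered. The other two terms in our test function are familiar: a gradient term scaled as in \cite{HMW}, and an exponential of $u$ to absorb torsion as in \cite{GL,STW}.

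Sections \ref{secred} and \ref{secpre} contain the reduction and the bounds for $u$ and $\dot u$, along the lines of \cite{TZ,TW1,G}. We prove \eqref{hmw} in Section \ref{secsecond}, bound the gradient in Section \ref{secfirst}, and conclude in Section \ref{sechigher}. The only results that we quote are classical: short time existence and uniqueness, the linear $W^{2,p}$ and Schauder estimates, and the real Evans-Krylov theorem.

\section{Reduction to a scalar equation and notation}\label{secred}

Norms, traces and the Hodge star are taken with respect to $g$ unless otherwise indicated. We write $\Delta u=g^{i\bar j}u_{i\bar j}$ and $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$. Subscripts denote covariant derivatives for the Chern connection of $g$, so that $u_{i\bar jk}=\nabla_k u_{i\bar j}$. The torsion is $T_{ij}^p=\Gamma_{ij}^p-\Gamma_{ji}^p$, where $\Gamma_{ij}^p=g^{p\bar q}\partial_ig_{j\bar q}$. For a real function $u$, since $\ddbar u$ is closed,
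\begin{equation}\label{comm3}
u_{j\bar qi}=u_{i\bar qj}-\sum_pT_{ij}^pu_{p\bar q},\qquad
u_{q\bar j\bar i}=u_{q\bar i\bar j}-\sum_p\overline{T_{ij}^p}u_{q\bar p}.
\end{equation}
Exchanging a barred and an unbarred derivative produces only a curvature term. So in a unitary frame, up to terms bounded by $C|\ddbar u|$,
\[
u_{j\bar ji\bar i}\equiv u_{i\bar j\bar ij}-\sum_pT_{ij}^pu_{p\bar j\bar i}
\equiv u_{i\bar ij\bar j}-\sum_p\overline{T_{ij}^p}u_{i\bar pj}-\sum_pT_{ij}^pu_{p\bar j\bar i}.
\]
Using \eqref{comm3} once more,
\begin{equation}\label{comm4}
D_{ij}:=u_{i\bar ij\bar j}-u_{j\bar ji\bar i}=2\,\Rea\sum_p\overline{T_{ij}^p}u_{j\bar pi}+O(|\ddbar u|).
\end{equation}

For a real $(1,1)$-form $\alpha$, diagonalizing $\alpha$ shows that
\[
P(\alpha):=\frac{1}{(n-1)!}*(\alpha\wedge\omega^{n-2})=\frac{1}{n-1}\big((\tr_\omega\alpha)\omega-\alpha\big).
\]
The map $P$ preserves the trace and takes nonnegative forms to nonnegative forms. Similarly, if a metric $\omega'$ is given by the $g$-Hermitian endomorphism $h$, then $\ot=\frac{1}{(n-1)!}*(\omega')^{n-1}$ is given by $(\det h)h^{-1}$. Hence $\omega'\mapsto\ot$ is a diffeomorphism of the cone of positive forms at each point, and $\ot^n/\omega^n=((\omega')^n/\omega^n)^{n-1}$.

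Let $\ot_t$ correspond to $\omega_t$ in this way. Then the equation in \eqref{flow} says that
\[
\ddt\big(\omega_t^{n-1}-\Phi_t\big)=\ddbar\log\frac{\ot_t^n}{\omega^n}\wedge\omega^{n-2}.
\]
Given a solution, set $\varphi(t)=\int_0^t\log(\ot_s^n/\omega^n)\,ds$. Then $\omega_t^{n-1}=\Phi_t+\ddbar\varphi\wedge\omega^{n-2}$, and so
\begin{equation}\label{scalar0}
\dot\varphi=\log\frac{\ot_t^n}{\omega^n},\qquad
\ot_t=\frac{*\Phi_t}{(n-1)!}+P(\ddbar\varphi)>0,\qquad \varphi|_{t=0}=0.
\end{equation}
Conversely, a solution of \eqref{scalar0} gives a solution of \eqref{flow}. The linearization of the right hand side of \eqref{scalar0} is the elliptic operator
\[
Lv=\tr_{\ot_t}P(\ddbar v).
\]
By standard parabolic theory \eqref{scalar0}, and hence \eqref{flow}, has a unique solution on a maximal interval $[0,S)$ with $S>0$. Taking $\psi=\varphi(t)$ in the definition of $T$ shows that $S\leq T$.

\emph{From now on we assume that $S<T$, and seek a contradiction.} Since $\Phi_t$ is affine in $t$ and $\Phi_0>0$, a convex combination gives a smooth $\psi$ with $\Phi_S+\ddbar\psi\wedge\omega^{n-2}>0$. The forms
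\[
\oh_t=\frac{*\Phi_t}{(n-1)!}+\frac tS P(\ddbar\psi)
\]
are affine in $t$ and positive at $t=0$ and $t=S$. So $\oh_t\geq c\,\omega$ on $[0,S]$ for some $c>0$. Omitting the subscript $t$, the function $u=\varphi-t\psi/S$ satisfies
\begin{equation}\label{scalar}
\dot u=\log\frac{\ot^n}{\omega^n}-\frac{\psi}{S},\qquad \ot=\oh+P(\ddbar u)>0,\qquad u|_{t=0}=0.
\end{equation}
The letter $C$, and the constants implicit in $O(\cdot)$, will be \emph{uniform}: they depend only on $M,\omega,\omega_0,\psi$ and $S$.

Pointwise computations are made in a $g$-unitary frame in which $\gt_{i\bar j}=\lambda_i\delta_{ij}$, and all sums in them are written out. Put
\[
\sigma=\tr_\omega\ot=\sum_j\lambda_j,\qquad \F=\tr_{\ot}\omega=\sum_j\frac1{\lambda_j},\qquad
a_j=\frac{1}{(n-1)\lambda_j},\qquad \Theta_i=\sum_{j\neq i}a_j.
\]
Then $Lv=\sum_i\Theta_iv_{i\bar i}$ and $\sum_i\Theta_i=\F$. For any numbers $x_i$,
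\begin{equation}\label{swap}
\sum_i\Theta_ix_i=\sum_ja_j\sum_{i\neq j}x_i.
\end{equation}
Finally, the formula for $\ot$ in \eqref{scalar} gives
\begin{equation}\label{hess}
\sigma=\Delta u+\tr_\omega\oh,\qquad u_{i\bar j}=\sigma g_{i\bar j}-(n-1)\gt_{i\bar j}+b_{i\bar j},
\end{equation}
where $b=(n-1)\gh-(\tr_\omega\oh)g$ is a fixed smooth tensor on $M\times[0,S]$.

\section{Preliminary estimates}\label{secpre}

\begin{lemma}\label{zero}
On $M\times[0,S)$ we have $|u|+|\dot u|\leq C$ and $C^{-1}\leq\lambda_1\cdots\lambda_n\leq C$.
\end{lemma}

\begin{proof}
We work on $M\times[0,t']$ for an arbitrary $t'<S$. If $u-At$ has a maximum at a positive time, then there $\ddbar u\leq0$, so $\ot\leq\oh$ and $A\leq\dot u\leq C$. For large $A$ this is impossible, so $u\leq AS$. The minimum of $u+At$ is treated in the same way.

From \eqref{scalar},
\begin{equation}\label{evu}
\heat u=\dot u-n+\tr_{\ot}\oh,\qquad \heat\dot u=\tr_{\ot}\Big(\ddt\oh\Big).
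\end{equation}
Now choose $A$ with $-A\oh\leq\ddt\oh\leq A\oh$. For either sign, $Q=\pm\dot u-Au$ satisfies
\[
\heat Q\leq A(n-\dot u)\leq A|Q|+C.
\]
At a positive maximum of $e^{-(A+1)t}Q$ with $t>0$ we get $(A+1)Q\leq AQ+C$. Therefore $Q\leq C$ everywhere, which bounds $|\dot u|$. The last claim follows from \eqref{scalar}.
\end{proof}

By the arithmetic-geometric mean inequality and \eqref{hess}, it follows that
\begin{equation}\label{basic}
\sigma\geq C^{-1},\qquad \F\geq C^{-1},\qquad |\ddbar u|\leq C\sigma.
\end{equation}
We use these bounds freely to absorb lower order terms.

\section{Second order estimate}\label{secsecond}

The goal of this section is the following form of \eqref{hmw}. For $t'<S$ let
\[
K(t')=1+\max_{M\times[0,t']}|\nabla u|^2.
\]

\begin{lemma}\label{second}
There is a uniform $C$ such that $\sigma\leq CK(t')$ on $M\times[0,t']$ for every $t'<S$.
\end{lemma}

We first derive evolution inequalities for $|\nabla u|^2$ and $\log\sigma$. Both involve the quantity
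\[
E=\F+\sum_{i,p}\Theta_i\big(|u_{pi}|^2+|u_{p\bar i}|^2\big).
\]
The first inequality is standard.

\begin{lemma}\label{grad}
The function $G=|\nabla u|^2$ satisfies
\[
\heat G\leq-\frac E2+C(1+G)\F,\qquad \sum_i\Theta_i|G_i|^2\leq 2GE.
\]
\end{lemma}

\begin{proof}
The second claim follows from $G_i=\sum_p(u_{pi}u_{\bar p}+u_pu_{\bar pi})$ by Cauchy-Schwarz. Differentiating again and using $u_{pi\bar i}=u_{p\bar ii}+O(\sqrt G)$,
\[
\heat G=\F-E+2\,\Rea\sum_pu_{\bar p}\Big(\dot u_p-\sum_i\Theta_iu_{p\bar ii}\Big)+O(G\F).
\]
By \eqref{scalar}, $\dot u_p=\sum_i\Theta_iu_{i\bar ip}+O(\F)$. So by \eqref{comm3} the expression in parentheses on the right is bounded in absolute value by $C\F+C\sum_{i,q}\Theta_i|u_{q\bar i}|\leq C\sqrt{\F E}$. It remains to note that $C\sqrt{G\F E}\leq E/2+C^2G\F$.
\end{proof}

The second inequality is the heart of the paper.

\begin{lemma}\label{key}
At any point of $M\times[0,S)$ and for any $\e\in(0,1)$,
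\[
\heat\log\sigma\leq\sum_kw_k\frac{|\sigma_k|^2}{\sigma^2}+\frac{C}{\e}\F
\]
for some numbers $w_k$ with
\[
0\leq w_k\leq2\Theta_k\qquad\text{and}\qquad w_k\leq4\e\Theta_k+\frac{CE}{\e\sigma^2}.
\]
The constant $C$ is uniform, and in particular independent of $\e$.
\end{lemma}

\begin{proof}
Applying $\Delta$ to \eqref{scalar} and using \eqref{hess}, we have
\[
\dot\sigma=\sum_{i,k}\Theta_iu_{i\bar ik\bar k}-H+O(\F),\qquad\text{where}\quad
H=\sum_{i,j,p}\frac{|\gt_{j\bar pi}|^2}{\lambda_j\lambda_p}.
\]
Also $L\sigma=\sum_{i,k}\Theta_iu_{k\bar ki\bar i}+O(\F)$. The fourth order terms in $\dot\sigma-L\sigma$ therefore add up to
\[
\sum_{i,k}\Theta_iD_{ik}=\sum_ja_j\sum_{i\neq j}\sum_kD_{ik}=\sum_ja_j\sum_{i\neq j}D_{ij}.
\]
Here we used \eqref{swap}, and then the fact that the terms with $k\neq j$ cancel because $D_{ik}=-D_{ki}$. By \eqref{comm4} and \eqref{hess},
\[
|D_{ij}|\leq C\Big(\sum_p|\gt_{j\bar pi}|+|\sigma_i|+\sigma\Big).
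\]
So $\gt_{j\bar pi}$ occurs only with the weight $1/\lambda_j$, which it also carries in $H$. Since $\lambda_p\leq\sigma$, Young's inequality and \eqref{swap} give
\[
\sum_ja_j\sum_{i\neq j}|D_{ij}|\leq\e H+\e\sum_i\Theta_i\frac{|\sigma_i|^2}{\sigma}+\frac C\e\sigma\F.
\]
Consequently
\begin{equation}\label{step1}
\heat\log\sigma\leq-(1-\e)\frac H\sigma+(1+\e)\sum_k\Theta_k\frac{|\sigma_k|^2}{\sigma^2}+\frac C\e\F.
\end{equation}

Next we bound $H$ from below. Keeping two disjoint families of its terms,
\[
H\geq\sum_k\sum_{j\neq k}H_{jk},\qquad\text{where}\quad
H_{jk}=\frac{|\gt_{j\bar jk}|^2}{\lambda_j^2}+\frac{|\gt_{k\bar jj}|^2}{\lambda_j\lambda_k}.
\]
Fix $j\neq k$. By \eqref{comm3} we have $u_{j\bar jk}-u_{k\bar jj}=O(\sigma)$, which by \eqref{hess} means that
\[
\sigma_k=(n-1)\big(\gt_{j\bar jk}-\gt_{k\bar jj}\big)+O(\sigma).
\]
Hence, by Cauchy-Schwarz,
\begin{equation}\label{cs}
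(1-\e)|\sigma_k|^2-\frac C\e\sigma^2\leq(n-1)^2\big|\gt_{j\bar jk}-\gt_{k\bar jj}\big|^2\leq(n-1)^2\lambda_j(\lambda_j+\lambda_k)H_{jk}.
\end{equation}
Again by \eqref{hess},
\begin{equation}\label{defect}
(n-1)(\lambda_j+\lambda_k)=\sigma+\sum_{l\neq j,k}u_{l\bar l}+O(1)\leq(1+d_j)\sigma,
\end{equation}
where $d_j=\sigma^{-1}\big(C+\sum_{l\neq j}|u_{l\bar l}|\big)$. This is the defect mentioned in the introduction. It does not contain $u_{j\bar j}$ in its numerator, so \eqref{swap} gives
\begin{equation}\label{defectsum}
\sum_ja_jd_j^2\leq\frac{C}{\sigma^2}\Big(\F+\sum_l\Theta_l|u_{l\bar l}|^2\Big)\leq\frac{CE}{\sigma^2}.
\end{equation}
From \eqref{cs} and \eqref{defect},
\[
\frac{H_{jk}}{\sigma}\geq a_j\Big(\frac{1-\e}{1+d_j}\,\frac{|\sigma_k|^2}{\sigma^2}-\frac C\e\Big).
\]
Summing and substituting in \eqref{step1}, we obtain the stated inequality with
\[
w_k=\sum_{j\neq k}a_j\Big[1+\e-\frac{(1-\e)^2}{1+d_j}\Big].
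\]
The bracket lies in $[0,2]$, and it is at most $3\e+d_j\leq4\e+d_j^2/\e$. Together with \eqref{defectsum}, this gives both bounds for $w_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{second}]
Write $K=K(t')$, and fix a uniform $C_0$ with $|u|\leq C_0$. On $M\times[0,t']$ consider
\[
Q=\log\sigma+\frac{G}{32K}+\nu,\qquad \nu=e^{A(C_0-u)}\geq1.
\]
The uniform constant $A>0$ is chosen below, and until then $C$ does not depend on it. Since $Q-\log\sigma$ is uniformly bounded, it is enough to prove $\sigma\leq CK$ at a maximum point of $Q$. This is clear if the maximum occurs at $t=0$, so we work at a maximum with $t>0$. There
\[
\frac{\sigma_k}{\sigma}=-\frac{G_k}{32K}+A\nu u_k.
\]
Apply Lemma \ref{key} at this point with $\e=1/(8\nu)$. We use the first bound on $w_k$ for the term with $G_k$, together with Lemma \ref{grad}, and the second bound for the term with $u_k$:
\begin{align*}
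\sum_kw_k\frac{|\sigma_k|^2}{\sigma^2}
&\leq\frac{4}{(32K)^2}\sum_k\Theta_k|G_k|^2+2A^2\nu^2\sum_kw_k|u_k|^2\\
&\leq\frac{E}{128K}+A^2\nu\sum_k\Theta_k|u_k|^2+\frac{CA^2\nu^3K}{\sigma^2}E.
\end{align*}
For the other two terms of $Q$, Lemma \ref{grad}, \eqref{evu} and Lemma \ref{zero} give
\begin{align*}
\heat\frac{G}{32K}&\leq-\frac{E}{64K}+C\F,\\
\heat\nu&\leq A\nu(C-c\F)-A^2\nu\sum_k\Theta_k|u_k|^2.
\end{align*}
Adding, we find a uniform $C_1$, independent of $A$, such that
\[
0\leq\heat Q\leq\Big(\frac{C_1A^2\nu^3K}{\sigma^2}-\frac{1}{128K}\Big)E+\nu\big((C_1-cA)\F+C_1A\big).
\]
Take $A=(C_1+1)/c$, so that $\nu$ is uniformly bounded. One of the two terms on the right is nonnegative. If it is the first, then $\sigma\leq CK$. If it is the second, then $\F\leq C_1A$. In that event every $\lambda_j$ is bounded below by a uniform positive constant, and since $\lambda_1\cdots\lambda_n\leq C$ we get $\sigma\leq C\leq CK$.
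\end{proof}

\section{First order estimate}\label{secfirst}

Because $\dot u$ is bounded, $u$ changes little over a short time. As in \cite[Lemma 2.3 and Proposition 4.1]{JLZ}, this provides the small constant needed to close Lemma \ref{second} by interpolation.

\begin{lemma}\label{first}
There is a uniform $C$ such that $K(t)\leq C$ for all $t<S$.
\end{lemma}

\begin{proof}
For $v\in C^\infty(M)$ and $0<r\leq1$ we have
\begin{equation}\label{interp}
\max_M|\nabla v|\leq C\Big(\frac1r\max_M|v|+r\max_M|\Delta v|\Big).
\end{equation}
Indeed, take finitely many coordinate balls of radius $3$ whose concentric unit balls cover $M$. For $x$ in one of these unit balls, the operators $g^{i\bar j}(x+rz)\partial_i\partial_{\bar j}$ on $\{|z|<1\}$ are uniformly elliptic, with uniformly Lipschitz coefficients. The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT} with $p>2n$ and the Sobolev embedding, applied to $z\mapsto v(x+rz)$, give \eqref{interp} at $x$.

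Let $0<\tau\leq1$ and $0\leq s\leq t<S$ with $t-s\leq\tau$. For $t'\in[s,t]$, the function $v=u(t')-u(s)$ satisfies $|v|\leq C\tau$ by Lemma \ref{zero}, and $|\Delta v|\leq CK(t)$ by Lemma \ref{second} and \eqref{basic}. Taking $r=\sqrt{\tau/K(t)}$ in \eqref{interp} gives $|\nabla v|^2\leq C_2\tau K(t)$, with $C_2\geq1$ uniform. Hence
\[
K(t)\leq2K(s)+2C_2\tau K(t).
\]
With $\tau=1/(4C_2)$ this says that $K(t)\leq4K(s)$. Since $K(0)=1$, we conclude that $K(t)\leq4^{\lceil S/\tau\rceil}$ for all $t<S$.
\end{proof}

\section{Higher order estimates and proof of Theorem \ref{main}}\label{sechigher}

Lemmas \ref{zero}, \ref{second} and \ref{first} show that on $M\times[0,S)$,
\begin{equation}\label{equiv}
C^{-1}\omega\leq\ot\leq C\omega.
\end{equation}
The rest is routine. Following the idea of \cite{WY,TWWY,C}, we regard \eqref{scalar} as a real uniformly parabolic equation, and apply the classical Evans-Krylov estimate for Bellman equations \cite{K} (see also \cite{WL}).

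\begin{theorem}[Evans-Krylov]\label{ek}
Let $v$ be a smooth solution of
\[
\ddt v=\inf_{\beta}\Big(\sum_{p,q}a_\beta^{pq}(x)\frac{\partial^2v}{\partial x^p\partial x^q}+f_\beta(x,t)\Big)
\]
on $B_{2r}\times[t_0-4r^2,t_0]\subset\mathbb{R}^d\times\mathbb{R}$. Suppose that $|v|\leq\Lambda$, that $\Lambda^{-1}I\leq(a^{pq}_\beta)\leq\Lambda I$, and that all $a_\beta^{pq}$ and $f_\beta$ have $C^2$ norm at most $\Lambda$. Then the $C^{2+\alpha,1+\alpha/2}$ norm of $v$ on $B_r\times[t_0-r^2,t_0]$ is at most $C$, where $\alpha\in(0,1)$ and $C$ depend only on $d$, $r$ and $\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For positive definite Hermitian matrices $X$ and $\beta$ we have $\log\det X\leq\tr(\beta X)-\log\det\beta-n$, with equality when $\beta=X^{-1}$. So by \eqref{equiv}, in each of finitely many coordinate balls covering $M$, equation \eqref{scalar} can be written as
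\[
\dot u=\min_{C^{-1}I\leq\beta\leq CI}\Big(\sum_{i,j}\beta^{i\bar j}P(\ddbar u)_{i\bar j}+f_\beta\Big),
\]
where
\[
f_\beta=\sum_{i,j}\beta^{i\bar j}\gh_{i\bar j}-\log\det\beta-n-\log\det g-\frac\psi S.
\]
Since $P$ preserves nonnegativity and the trace, the linear operators here are uniformly elliptic as real operators. Their coefficients and the functions $f_\beta$ are uniformly bounded in $C^2$. Theorem \ref{ek}, with a fixed small $r$, therefore bounds $u$ in $C^{2+\alpha,1+\alpha/2}$ on $M\times[S/4,S)$. Differentiating \eqref{scalar} and applying the interior Schauder estimates repeatedly bounds every derivative of $u$ on $M\times[S/2,S)$.

Thus $u$, and with it $\varphi$, extends smoothly to $M\times[0,S]$, and $\ot_S>0$ by \eqref{equiv}. Short time existence with initial value $\varphi(S)$ continues the solution of \eqref{scalar0} past $S$. The continuation is smooth across $t=S$, because the equation determines the time derivatives from the spatial ones. This contradicts the maximality of $S$, and so $S=T$.
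\end{proof}

\end{document}
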